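# Exact discrete isoperimetric inequalities for triangulated discs and CAT(0) cube complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angel, Benjamini and Horesh proved a sharp isoperimetric inequality for triangulated discs whose interior degrees are at least 6. We prove a stronger inequality that needs no hypothesis on the degrees. We also determine the least boundary length for every interior degree sequence of total positive curvature less than $2\pi$. Finally, we solve the face and vertex isoperimetric problems exactly in the class of CAT(0) cube complexes of any given dimension. These results answer Problems 1 and 3 of Angel, Benjamini and Horesh.

## 1. Introduction

A *triangulated disc* is a finite simplicial complex homeomorphic to a closed disc. It has $n$ boundary vertices, $I$ interior vertices, $V=n+I$ vertices in all, and $F=n+2I-2$ triangles.

### Previous results

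Angel, Benjamini and Horesh [ABH] proved that if all interior degrees are at least 6, then
$$V\le \frac{n^2}{12}+\frac n2+1,\qquad\text{equivalently}\qquad n^2\ge 6F. \tag{1}$$
This is the form quoted in [HP]. The expression $\lfloor (n+3)^2/12\rfloor$ in the 2016 preprint is too small by 1 when $6\mid n$.

For interior degrees at least $\delta\ge7$, they compared a disc with the balls of the $\delta$-regular triangulation. Their Problem 1 asks for a comparison at every volume. Their Problem 3 asks for a comparison of CAT(0) cubulated 3-balls with subsets of the cubic lattice. I have not found a solution of either problem in the literature. The closest results are the following.

* **Uniform degree bounds.** Haslegrave and Panagiotis [HP] proved $n>\alpha_\delta I$ for $\delta\ge 7$, with the optimal constant $\alpha_\delta=\frac12\big(\delta-6+\sqrt{(\delta-2)(\delta-6)}\big)$. Oh [Oh] found the optimal isoperimetric constants under bounds on vertex and face degrees. An earlier arXiv version of [Oh] also gives analogues of (1) for the square and hexagonal lattices.
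* **Exact minima.** Inside regular tilings, spirals are optimal [HH, MRT, RT]. In the dual setting, Bornhöft, Brinkmann and Greinus [BBG] proved that spirals are optimal among patches of hexagons and at most six pentagons.
* **Smooth surfaces.** Topping [T] proved $L^2\ge4\pi A-2\int_0^A(A-x)K^*(x)\,dx$ for a disc, where $K^*$ is the decreasing rearrangement of the curvature.
* **Higher dimensions.** The problem inside $\mathbb Z^m$ is classical [LW, AB]. Preprints from 2026 prove the Cartan–Hadamard conjecture, in dimensions up to nine [CGW] and in general, including sharp Euclidean filling in CAT(0) spaces [OA]. For a CAT(0) cubulated $m$-ball with $N$ cubes and $A$ boundary faces, Euclidean filling gives $A\ge m\,\omega_m^{1/m}N^{(m-1)/m}$, where $\omega_m$ is the volume of the unit ball. For $m=3$ this is $A^3\ge36\pi N^2$, whereas the lattice satisfies $A^3\ge216N^2$.

### New results

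The first theorem is a discrete counterpart of Topping's inequality.

**Theorem 1.** *Every triangulated disc with $I\ge1$ and interior degrees $d_1\le\dots\le d_I$ satisfies*
$$n^2\ \ge\ 6F+(d_1-6)F+\sum_{i=2}^I(d_i-6)(F+3-2i). \tag{2}$$

The weights $F$ and $F+3-2i$ are at least $n$. So under the hypothesis of [ABH], inequality (2) contains (1), and each unit of excess degree lowers the bound on $V$ by at least $n/12$. Equality holds for all balls in the $\delta$-regular triangulations with $\delta\ge6$, and for infinitely many discs with curvature of both signs (Remark 6).

The second theorem gives the exact minimum. For integers $3\le d_1\le\dots\le d_I$, put $b_1=d_1+1$ and, for $k\ge2$,
$$j_k=\max\big(\{0\}\cup\{1\le j<k: b_j\le k\}\big),\qquad b_k=6+\sum_{i=1}^k(d_i-4)-j_k .$$

**Theorem 2.**

*(a) If a triangulated disc has $I\ge 1$ interior vertices and its $i$-th smallest interior degree is at least $d_i$ for every $i$, then $V\ge b_I$.*

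*(b) If $\sum_i(6-d_i)^+\le5$, there is a triangulated disc with interior degrees exactly $d_1,\dots,d_I$ and $V=b_I$. The least boundary length for this degree sequence is therefore $b_I-I$.*

The hypothesis in (b) says that the total positive curvature is less than $2\pi$. The number 5 cannot be replaced by 6, since the sequence $(3,3)$ has $b_2-2=2$.

**Theorem 3.**

*(a) Let $\delta$ be real and let $\omega=\sum_i(\delta-d_i)^+$. Every triangulated disc with interior degrees $d_1,\dots,d_I$, $I\ge1$, satisfies*
$$n^2\ge(6-\omega)F+(\delta-6)(VI-1).$$

*(b) Let $\delta\ge6$, $I\ge1$ and $n\ge1$ be integers, and put $V=n+I$, $F=n+2I-2$. A triangulated disc with these parameters and all interior degrees at least $\delta$ exists if and only if*
$$n^2\ge6F+(\delta-6)(VI-1). \tag{3}$$

*(c) Let $\delta\ge6$ and $V\ge3$ be integers. Among triangulated discs with $V$ vertices and interior degrees at least $\delta$, the least boundary length is attained by a disc in the $\delta$-regular triangulation.*

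Part (a) is a discrete Alexandrov–Bol inequality. Part (b) replaces the constant $\alpha_\delta$ by the exact profile. Part (c) answers Problem 1 of [ABH].

For the higher-dimensional result, let $Y$ be a finite subcomplex of a CAT(0) cube complex of dimension $m\ge1$. We use the following notation.

* $f_j(Y)$ is the number of $j$-cubes, $N=f_m(Y)$ and $V=f_0(Y)$.
* $A(Y)$ is the number of $(m-1)$-cubes lying in exactly one $m$-cube of $Y$.
* $I$ is the number of *interior* vertices, meaning those whose link in $Y$ has nonzero reduced mod 2 homology in degree $m-1$. For a cubulated $m$-manifold with boundary this is the usual notion.

Let $\mathbb N=\{1,2,\dots\}$. Order the points $x\in\mathbb N^m$ by the colexicographic order of the sets $\{m(x_i-1)+i:1\le i\le m\}$, and let $D_m(a)$ consist of the first $a$ points. These are nested down-sets, and $D_m(r^m)=\{1,\dots,r\}^m$. Define two subcomplexes of the cubic lattice:
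$$Q_m(a)=D_m(a)+[-1,0]^m,\qquad Q_m^+(a)=D_m(a)+[-1,1]^m .$$
The first has exactly $a$ cubes of dimension $m$. The second has exactly $a$ interior vertices.

**Theorem 4.** *Let $Y$ be as above. Let $Q=Q_m(N)$ with $N\ge1$, or $Q=Q_m^+(I)$ with $I\ge1$. Then*
$$A(Y)\ge A(Q)\qquad\text{and}\qquad f_j(Y)\ge f_j(Q)\quad\text{for all }j.$$
*In particular, for $N\ge1$ and $I\ge1$ respectively,*
$$A(Y)\ge2m\,N^{(m-1)/m},\qquad V^{1/m}\ge I^{1/m}+2. \tag{4}$$
*Both inequalities in (4) are equalities for $[0,r]^m$ with $r\ge2$ an integer.*

The case $m=3$, $Q=Q_3(N)$ answers Problem 3 of [ABH]. The theorem does not require $Y$ to be a ball, a manifold, or itself CAT(0). The second inequality in (4) is the $m$-dimensional cubical analogue of (1). The optimal constant $2m$ in the first replaces the Euclidean constant $m\,\omega_m^{1/m}\sim\sqrt{2\pi e m}$.

## 2. Lower bounds for discs

We remove boundary layers, as in [ABH] and [HP]. We keep all components of a layer together, which lets us follow the whole degree sequence.

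Let $T$ be a triangulated disc, drawn in the plane, that satisfies the hypothesis of Theorem 2(a). Put
$$g_k=6+\sum_{i=1}^k(d_i-6).$$
Let $S_r$ be the set of vertices at graph distance at least $r$ from $\partial T$. Put $V_r=|S_r|$ and $n_r=V_r-V_{r+1}$. Thus $V_0=V$, $V_1=I$ and $n_0=n$. Also $n_r>0$ whenever $V_r>0$.

**Lemma 5.** *Let $r\ge1$ and $k=V_r$. If $k=1$, then $n_{r-1}\ge g_1$. If $k\ge2$, then*
$$V_{r-1}+V_{r+1}\ge6+\sum_{i=1}^k(d_i-4),\qquad\text{that is,}\qquad n_{r-1}\ge n_r+g_k. \tag{5}$$

*Proof.* If $k=1$, the vertex of $S_r$ has at least $d_1=g_1$ neighbours, all in $S_{r-1}\setminus S_r$. Assume now that $k\ge2$.

For any $s\ge0$ with $V_s\ge2$, let $K_s$ be the subcomplex induced on $S_s$. Suppose it has $E_s$ edges, $F_s$ triangles and $c_s$ components. Every point of $T\setminus K_s$ can be joined, avoiding $K_s$, to a vertex outside $S_s$. A shortest path from that vertex to $\partial T$ also avoids $K_s$. So $\mathbb R^2\setminus K_s$ is connected, and Euler's formula gives $V_s-E_s+F_s=c_s$.

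Call a side of an edge of $K_s$ *exposed* if no triangle of $K_s$ lies on that side. There are $P_s=2E_s-3F_s$ exposed sides, so
$$F_s=2V_s-2c_s-P_s. \tag{6}$$

A vertex of $S_s\setminus S_{s+1}$ is not surrounded by triangles of $K_s$. Unless it is isolated in $K_s$, it is therefore incident with at least two exposed sides. Each side has two ends, so $P_s\ge n_s-\iota$, where $\iota$ is the number of isolated vertices.

We have $\iota\le2c_s-2$, because $\iota=0$ if $c_s=1$, and $\iota\le c_s$ always. Hence
$$P_s+2c_s\ge n_s+2,\qquad F_s\le V_s+V_{s+1}-2. \tag{7}$$

Let $t_i$ be the number of triangles of $T$ with exactly $i$ vertices in $S_r$. All vertices of $S_r$ are interior. Thus $t_2=P_r$, $t_3=F_r$, and $t_1+2t_2+3t_3=\Sigma$, where $\Sigma$ is the sum of the degrees in $S_r$. Every triangle meeting $S_r$ belongs to $K_{r-1}$. By (6) and (7),
$$
\begin{aligned}
V_{r-1}+V_r-2\ \ge\ F_{r-1}&\ \ge\ t_1+t_2+t_3=\Sigma-P_r-2F_r\\
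&\ =\ \Sigma-4V_r+4c_r+P_r\ \ge\ \Sigma-4V_r+n_r+4 .
\end{aligned}
$$
Since $\Sigma\ge d_1+\dots+d_k$, this gives (5). ∎

**Proof of Theorem 2(a).** We show by downward induction on $r\ge1$ that $V_{r-1}\ge b_k$ whenever $k=V_r\ge1$. For $k=1$ this is Lemma 5.

For $k\ge2$, let $l=V_{r+1}<k$. Either $l=0$, or $b_l\le k$ by induction. In both cases $l\le j_k$, so (5) gives $V_{r-1}\ge b_k$. Now take $r=1$. ∎

**Proof of Theorem 1.** Put $G(k)=\sum_{i=1}^{k-1}(g_i+g_{i+1})$. The sequence $(g_k)$ is convex because the $d_i$ are nondecreasing. Therefore
$$G(k)-G(l)\le(k-l)(g_k+g_l)\qquad(1\le l\le k\le I). \tag{8}$$
We claim that, for $r\ge1$ with $k=V_r\ge1$,
$$n_{r-1}(n_{r-1}-g_k)\ge G(k). \tag{9}$$

We again use downward induction on $r$. For $k=1$, the claim follows from Lemma 5 and $G(1)=0$. For $k\ge2$, two applications of (5) give
$$n_{r-1}(n_{r-1}-g_k)\ge n_{r-1}n_r\ge n_r(n_r+g_k).$$
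Let $l=V_{r+1}$, so that $n_r=k-l$. If $l\ge1$, induction and (8) give
$$n_r(n_r+g_k)=n_r(n_r-g_l)+(k-l)(g_k+g_l)\ge G(k).$$
If $l=0$, we use (8), $g_1=d_1$ and $g_k\ge6+k(d_1-6)$ to obtain
$$k(k+g_k)-G(k)\ge k^2+g_k-(k-1)d_1\ge(k-3)^2+d_1-3\ge0 .$$
This proves (9).

For $r=1$, (9) reads $n^2\ge ng_I+G(I)$. Expand the right side using the definition of $g_k$. The constant $6$ and the term $d_1-6$ each have coefficient $n+2(I-1)=F$. For $i\ge2$, the term $d_i-6$ has coefficient $n+2(I-i)+1=F+3-2i$. This is (2). ∎

## 3. Extremal discs

We use a spiral, as in [HH, BBG], and insert the degrees in increasing order.

**Proof of Theorem 2(b).** The hypothesis implies
$$d_2\ge4,\qquad d_k\ge5\ \text{ for }k\ge3,\qquad d_k\ge6\ \text{ for }k\ge d_1+1, \tag{10}$$
whenever these terms exist. Indeed, failure of any one of these would give $\sum(6-d_i)^+\ge6$.

We construct discs $T_1\subset\dots\subset T_I$ and integers $s_1<\dots<s_I$. The disc $T_k$ will have interior vertices $v_1,\dots,v_k$, of degrees $d_1,\dots,d_k$, and boundary cycle $v_{k+1},\dots,v_{s_k}$. In particular $s_k\ge k+3$. Let $T_1$ be the wheel with centre $v_1$ and $s_1=d_1+1$ vertices.

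At step $k\ge2$, let $e_k$ be the degree of $v_k$ in $T_{k-1}$. We check below that $d_k>e_k$. Put $s_k=s_{k-1}+d_k-e_k$, and add the triangles
$$v_kv_pv_{p+1}\quad(s_{k-1}\le p<s_k)\qquad\text{and}\qquad v_kv_{s_k}v_{k+1}.$$
This glues a fan along the two boundary edges at $v_k$. Every new edge has a new endpoint, so the result is a simplicial disc with the required properties.

Each vertex other than $v_1$ has degree 3 at the end of the step that creates it. At step $k$, the only old vertices other than $v_k$ whose degrees change are $v_{k+1}$ and $v_{s_{k-1}}$, and each gains one edge. Consequently $e_2=3$ and, for $k\ge3$,
$$e_k=\begin{cases}5&\text{if }k\in\{s_1,\dots,s_{k-1}\},\\4&\text{otherwise.}\end{cases}$$
The first case requires $k\ge d_1+1$. So (10) gives $d_k>e_k$ at every step.

Summing the increments gives, for $k\ge2$,
$$s_k=6+\sum_{i=1}^k(d_i-4)-\#\{j<k:s_j\le k\}.$$
Since $(s_j)$ is increasing, induction gives $s_k=b_k$. Thus $T_I$ is the required disc. ∎

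**Remark 6 (equality in Theorem 1).** In this construction put $k_1=1$ and $k_{r+1}=b_{k_r}$. Suppose that $I=k_R$, and that $d_i$ is constant on each range $k_r<i\le k_{r+1}$ with $r<R$.

The differences $\ell_r=k_{r+1}-k_r$ satisfy $\ell_1=g_1$ and $\ell_{r+1}=\ell_r+g_{k_{r+1}}$, because $j_{k_{r+1}}=k_r$. Also, (8) is an equality for $(l,k)=(k_r,k_{r+1})$. The computation proving (9) now gives $\ell_r(\ell_r-g_{k_r})=G(k_r)$ for all $r\le R$. Since $T_I$ has boundary length $\ell_R$, it attains equality in (2).

For example, the degrees $(5,7,7,7,7,7)$ give $n=15$ and $F=25$, and both sides of (2) equal 225.

## 4. Proof of Theorem 3

**(a)** Write (2) as $n^2\ge6F+\sum w_i(d_i-6)$. The weights satisfy $0<w_i\le F$ and $\sum w_i=nI+I^2-1=VI-1$. Now substitute $d_i-6\ge(\delta-6)-(\delta-d_i)^+$.

**(b)** Necessity follows from (a). For sufficiency, take $d_i=\delta$ for all $i$, and define the symmetric polynomial
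$$q(x,y)=(x-y)^2-6(x+y-2)-(\delta-6)(xy-1).$$
Condition (3) says that $q(V,I)\ge0$. As a polynomial in $x$, $q$ is monic and quadratic, and
$$q(x,y)=q\big((\delta-4)y+6-x,\ y\big). \tag{11}$$

We claim that $q(x,k)<0$ for all integers $k\ge1$ and $k<x<b_k$. For $k=1$ this holds because $q(x,1)=(x-1)(x-1-\delta)$.

Let $k\ge2$. Then $q(k,k)<0$ directly. Put $l=j_k+1\le k$. By (11) and symmetry, $q(b_k-1,k)=q(k,l)$. If $l=k$, this is negative. If $l<k$, then $l<k<b_l$ by the definition of $j_k$, so it is negative by induction. Convexity in $x$ proves the claim.

Thus (3) and $V>I$ imply $V\ge b_I$. Start with $T_I$ and add $V-b_I$ triangles in succession, each along one boundary edge and with one new vertex. The interior vertices and their degrees do not change, so this gives the required disc.

**(c)** Again take $d_i=\delta$ for all $i$. The union $\bigcup_kT_k$ is a simply connected triangulated surface without boundary in which every degree is $\delta$. It is therefore the $\delta$-regular triangulation.

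Let $j$ be the largest index with $b_j\le V$, or $j=0$ if there is none. By Theorem 2(a), every competing disc has at most $j$ interior vertices, and hence at least $V-j$ boundary vertices.

If $j\ge1$, take $T_j$ together with the triangles $v_{j+1}v_pv_{p+1}$ for $b_j\le p<V$. If $j=0$, take the triangles $v_1v_pv_{p+1}$ for $2\le p<V$. Since $V<b_{j+1}$, we obtain in either case a disc in $T_{j+1}$ with $V$ vertices, exactly $j$ of them interior. ∎

## 5. CAT(0) cube complexes

We associate to $Y$ a simplicial complex whose graph contains no complete graph $K_{m+1}$, and then apply an extremal result for such complexes.

Let $\Delta$ be a finite simplicial complex, including the empty face. Let $c_k(\Delta)$ be the number of its faces with $k$ elements, and put $c_\Delta(t)=\sum_k c_k(\Delta)t^k$. A family of $m$-element faces is a *cycle* if every $(m-1)$-element set lies in an even number of its members. Let $z_m(\Delta)$ be the dimension over $\mathbb F_2$ of the space of these cycles. The symbol $\succeq$ denotes coefficientwise inequality of polynomials.

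### 5.1 Complexes without large cliques

For a finite set $D\subset\mathbb N^m$ and $J\subset\{1,\dots,m\}$, let $\pi_JD$ be the projection of $D$ to the coordinates in $J$. Put
$$p_D(t)=\sum_J|\pi_JD|\,t^{|J|},\qquad p_D^+(t)=\sum_J|\pi_JD|\,t^{|J|}(1+t)^{m-|J|}.$$
Write $P_{m,a}$ and $P^+_{m,a}$ for these polynomials when $D=D_m(a)$. They vanish for $a=0$ and are coefficientwise nondecreasing in $a$.

We use the following case of the coloured Kruskal–Katona theorem. It is obtained by viewing the points of $D$ as the facets of an $m$-coloured complex.

**Theorem (Frankl–Füredi–Kalai [FFK]).** *Every finite $D\subset\mathbb N^m$ satisfies $p_D\succeq P_{m,|D|}$.*

It follows that $p_D^+\succeq P^+_{m,|D|}$ as well.

Let $m\ge2$, and let $a_i$ be finitely many integers with $0\le a_i\le a$. Stack the sets $D_{m-1}(a_i)$ in distinct layers of the last coordinate to form a set $D$. A projection of $D$ that keeps the last coordinate is the disjoint union of the projections of the layers. A projection that drops it is contained in the corresponding projection of $D_{m-1}(a)$. Hence
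$$P_{m-1,a}+t\sum_iP_{m-1,a_i}\succeq P_{m,\sum a_i}, \tag{12}$$
$$(1+t)P^+_{m-1,a}+t\sum_iP^+_{m-1,a_i}\succeq P^+_{m,\sum a_i}. \tag{13}$$

For flag complexes, the two parts of the next lemma are due to Frohmader [F] and to Chong and Nevo [CN] respectively. Our complexes need not be flag, so we give a proof, using Frohmader's decomposition.

**Lemma 7.** *If the graph of $\Delta$ contains no $K_{m+1}$, then*
$$c_\Delta\succeq P_{m,c_m(\Delta)}\qquad\text{and}\qquad c_\Delta\succeq P^+_{m,z_m(\Delta)}.$$

*Proof.* We may assume that $\Delta$ has a vertex. If $m=1$, it consists of $a\ge1$ points, so $c_\Delta=1+at=P_{1,a}$ and $z_1(\Delta)=a-1$. The polynomial $P^+_{1,a-1}$ is $1+at$ if $a\ge2$, and is $0$ if $a=1$. This proves the case $m=1$.

Let $m\ge2$. Take a vertex $u_0$, to be specified below, and let $u_1,\dots,u_s$ be the other vertices not adjacent to it. Let $L_0$ be the link of $u_0$. For $i\ge1$, let $L_i$ be the link of $u_i$ after $u_1,\dots,u_{i-1}$ have been deleted. The graphs of these links contain no $K_m$.

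Classify faces by the first of $u_1,\dots,u_s$ that they contain. The faces containing none of these include the cone over $L_0$ with apex $u_0$. Thus
$$c_\Delta\succeq(1+t)c_{L_0}+t\sum_{i=1}^sc_{L_i}. \tag{14}$$
Every $m$-element face avoiding $u_1,\dots,u_s$ contains $u_0$, since otherwise it would form a $K_{m+1}$ with $u_0$.

For the first inequality, choose $u_0$ to maximise $c_{m-1}$ of its link, and put $a_i=c_{m-1}(L_i)$. Then $a_i\le a_0$ and $\sum_{i=0}^sa_i=c_m(\Delta)$. Apply (14), the induction hypothesis, and (12) with $a=a_0$ and layer sizes $a_0,\dots,a_s$.

For the second, choose $u_0$ to maximise $z_{m-1}$ of its link, and put $a_i=z_{m-1}(L_i)$. Again $a_i\le a_0$, because $L_i$ is a subcomplex of the full link of $u_i$.

Taking the link at $u_i$ is a linear map from the cycles of $\Delta-\{u_1,\dots,u_{i-1}\}$ to the cycles of $L_i$. Its kernel consists of the cycles avoiding $u_i$. So deleting $u_i$ lowers $z_m$ by at most $a_i$. After all $s$ deletions, every $m$-element face contains $u_0$, so no nonzero cycle remains. Therefore $z_m(\Delta)\le\sum_{i=1}^sa_i$. Apply (14), the induction hypothesis, and (13) with $a=a_0$ and layer sizes $a_1,\dots,a_s$. ∎

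### 5.2 From cubes to simplices

Let $X$ be a CAT(0) cube complex of dimension $m$, with set of hyperplanes $H$ and a base vertex $o$. For a vertex $v$ and $h\in H$, put $v_h=1$ if $h$ separates $v$ from $o$, and $v_h=0$ otherwise. Two hyperplanes $h,h'$ *cross* if $(v_h,v_{h'})$ takes all four values as $v$ ranges over the vertices of $X$. This is equivalent to their intersecting. We use two standard facts [S].

1. The map $v\mapsto(v_h)$ identifies $X$ with a subcomplex of the cube $[0,1]^H$. The sum $|v|=\sum_hv_h$ is the graph distance from $o$ to $v$.
2. Finitely many pairwise crossing hyperplanes meet a common cube. In particular, no $m+1$ hyperplanes pairwise cross.

For a $k$-cube $C$, let $\sigma(C)$ be its *direction set*, namely the set of $k$ coordinates that vary on it.

Let $Y\subset X$ be a nonempty finite union of $m$-cubes, and put
$$\Delta=\{\sigma(C):C\text{ is a cube of }Y\}.$$
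This is a simplicial complex whose maximal faces all have $m$ elements. Adjacent vertices of $\Delta$ are crossing hyperplanes, so its graph contains no $K_{m+1}$. When $Y=X$, it is the crossing complex studied by Rowlands [R], who showed that (iii) below is then an equality.

**Lemma 8.**

*(i) $N=c_m(\Delta)$.*

*(ii) $A(Y)\ge2c_{m-1}(\Delta)$.*

*(iii) $f_j(Y)\ge\sum_k\binom kj c_k(\Delta)$ for all $j$.*

*(iv) $I\le z_m(\Delta)$.*

*Proof.* (i) Suppose two distinct $m$-cubes have the same direction set $\sigma$. Some coordinate $h\notin\sigma$ is then 0 on one and 1 on the other. So $h$ crosses every member of $\sigma$, contradicting fact 2. Hence an $m$-cube is determined by its direction set.

(ii) Fix $\tau\in\Delta$ with $|\tau|=m-1$. Form a graph $\Gamma_\tau$ whose vertices are the cubes of $Y$ with direction set $\tau$. Each $m$-cube of $Y$ whose direction set contains $\tau$ gives an edge, joining its two faces with direction set $\tau$. This graph has at least one edge.

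An edge with direction set $\tau\cup\{h\}$ changes only the coordinate $h$, and by (i) no other edge changes $h$. So $\Gamma_\tau$ is a forest, and it has at least two vertices of degree one. Each of them is counted by $A(Y)$. Sum over $\tau$.

(iii) A subcomplex $Z$ of a finite-dimensional cube has at least as many vertices as direction sets. This is a form of the reverse Sauer inequality [BLR], and we recall the proof, by induction on the number of coordinates. The case of no coordinates is trivial.

Fix a coordinate $h$. Let $Z_0$ and $Z_1$ be the parts of $Z$ on which it equals 0 and 1, both viewed in the remaining coordinates. A direction set of $Z$ that omits $h$ is a direction set of $Z_0\cup Z_1$. One that contains $h$ becomes, on removing $h$, a direction set of $Z_0\cap Z_1$. The assertion follows from $f_0(Z)=f_0(Z_0\cup Z_1)+f_0(Z_0\cap Z_1)$.

Now fix $\tau\in\Delta$ with $|\tau|=j$. Take the cubes of $Y$ whose direction sets contain $\tau$, and delete the coordinates in $\tau$. This gives a cubical subcomplex in the remaining coordinates. By the assertion, $Y$ has at least $\#\{\sigma\in\Delta:\sigma\supseteq\tau\}$ cubes with direction set $\tau$. Sum over $\tau$.

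(iv) The link in $Y$ of a vertex $v$ is the subcomplex $\{\sigma(C):v\in C\}$ of $\Delta$. For each interior vertex $v$, choose a nonzero cycle $\zeta_v$ of $m$-element faces in this link. We show that these cycles are linearly independent.

Let $\rho$ be the set of directions $h$ of edges at $v$ for which $v_h=1$. Any two members of $\rho$ cross, since the four values occur at $v$, at two neighbours of $v$, and at $o$.

Choose $\sigma\in\zeta_v$ with $|\sigma\cap\rho|$ minimal, and suppose that $h\in\sigma\cap\rho$. Since $\zeta_v$ is a cycle, it contains another face $(\sigma\setminus\{h\})\cup\{h'\}$. The hyperplanes $h$ and $h'$ do not cross, since otherwise $\sigma\cup\{h'\}$ would contradict fact 2. So $h'\notin\rho$, contradicting minimality.

Therefore $\sigma\cap\rho=\emptyset$. Let $C_v$ be the $m$-cube at $v$ with direction set $\sigma$. Every vertex $w\ne v$ of $C_v$ has $|w|>|v|$.

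Given a nonempty set $W$ of interior vertices, take $v\in W$ with $|v|$ maximal. If $\sigma(C_v)\in\zeta_w$ for some $w\in W$, then $w\in C_v$ by (i), and so $w=v$. Hence $\sum_{w\in W}\zeta_w\ne0$. ∎

### 5.3 Proof of Theorem 4

We first compute the lattice examples. Let $D\subset\mathbb N^m$ be a nonempty finite down-set, and put
$$Q(D)=D+[-1,0]^m=\bigcup_{x\in D}\ \prod_i[0,x_i].$$
Its complex of direction sets $\Delta$ satisfies $c_\Delta=p_D$. Each graph $\Gamma_\tau$ is a path, so Lemma 8(ii) is an equality for $Q(D)$.

Lemma 8(iii) is also an equality. Send a vertex $y$ of $Q(D)$ to the set of hyperplanes $\{x_i=y_i-\frac12\}$ with $y_i>0$. This is a bijection from the vertices of $Q(D)$ to the faces of $\Delta$. A vertex with $k$ positive coordinates is the top vertex of exactly $\binom kj$ cubes of dimension $j$, which gives the equality.

The set $D^+=D+\{0,1\}^m$ is again a down-set, and $Q(D^+)=D+[-1,1]^m$. A vertex $y$ of $Q(D^+)$ is interior exactly when all $2^m$ cubes around it are present. This means $y+\{0,1\}^m\subset D^+$, which is equivalent to $y\in D$.

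The set $D^+$ is a translate of the vertex set of $Q(D)$, so the bijection above gives $|D^+|=\sum_J|\pi_JD|$. Applying this to each projection of $D$ gives $|\pi_J(D^+)|=\sum_{J'\subset J}|\pi_{J'}D|$. Hence $p_{D^+}=p_D^+$.

In particular, the complexes of direction sets of $Q_m(a)$ and $Q^+_m(a)$ have polynomials $P_{m,a}$ and $P^+_{m,a}$, and both examples attain equality in Lemma 8(ii) and (iii).

Now let $Y$ be as in the theorem. Replace it by the union of its $m$-cubes. This preserves $N$, $A$ and $I$, and does not increase any $f_j$. Let $\Delta$ be its complex of direction sets. Lemma 7, together with Lemma 8(i) and (iv), gives
$$c_\Delta\succeq P_{m,N}\qquad\text{and}\qquad c_\Delta\succeq P^+_{m,I}.$$
Lemma 8(ii) and (iii) then give $A(Y)\ge A(Q)$ and $f_j(Y)\ge f_j(Q)$ for both choices of $Q$.

It remains to deduce (4). For nonempty $D$, iterating the Loomis–Whitney inequality [LW] shows that the geometric mean of the numbers $|\pi_JD|$ with $|J|=k$ is at least $|D|^{k/m}$. Their sum is therefore at least $\binom mk|D|^{k/m}$. Taking $D=D_m(N)$ and $k=m-1$ gives $A(Y)\ge2mN^{(m-1)/m}$. Taking $D=D_m(I)$ gives
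$$V\ge P^+_{m,I}(1)\ge\sum_{k=0}^m\binom mkI^{k/m}2^{m-k}=(I^{1/m}+2)^m.$$
Finally, $[0,r]^m$ has $N=r^m$, $A=2mr^{m-1}$, $V=(r+1)^m$ and $I=(r-1)^m$, so it attains both bounds. ∎
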